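# Short proofs for hitting all longest paths in H-graphs and H-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of both main theorems of de Lima, Nikabadi and Rzążewski on longest path transversals. Their refinement theorem follows from a single rerouting. Their bound lpt(G) ≤ 4(tw(H)+1)|E(H)| for connected H-graphs follows from one insertion lemma, without tree decompositions or the Helly property, and we improve it to 2·min{|E(H)|, |V(H)|}. We also derive their bounds for P₅-free, P₆-free and (bull, chair)-free graphs without quoting any structure theorem, and improve the last of these from 5 to 4.

## 1. Introduction

Graphs are finite and simple. Throughout, G is connected and has at least two vertices; the one-vertex case is trivial. A *transversal* is a set of vertices that meets every longest path of G, and lpt(G) is the least size of a transversal.

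We write |P| for the number of vertices of a path P. For a vertex set X, N(X) is the set of vertices outside X with a neighbour in X, and N[X] = X ∪ N(X). We say that X *dominates* Y if Y ⊆ N[X].

### Known results

Whether lpt is bounded by an absolute constant is an old question of Walther and Zamfirescu; see [7] for a recent account. De Lima, Nikabadi and Rzążewski [5] proved two main theorems on this question.

The first shrinks a given transversal M. A *tail* is a path in G − M that is either empty or starts at a vertex with a neighbour in M. A component C of G − M is *path-maximal* if it contains a longest tail. Let ∂C be the set of vertices of C with a neighbour in M. If M = V(G), we take C = ∅.

**Theorem A** ([5, Theorem 1.1]). *Let M be a transversal, D ⊆ M a connected set dominating M, and C a path-maximal component of G − M. If S ⊆ M dominates ∂C, then D ∪ S is a transversal.*

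The second concerns H-graphs. The graph G is an *H-graph* if there is a subdivision F of H and, for each v ∈ V(G), a connected set Φ(v) ⊆ V(F), such that distinct u and v are adjacent exactly when Φ(u) ∩ Φ(v) ≠ ∅. We call Φ(v) the *model* of v.

**Theorem B** ([5, Theorem 1.5]). *If H is connected with at least two vertices and G is an H-graph, then lpt(G) ≤ 4(tw(H)+1)|E(H)|.*

I know of no other proof of either theorem, and of no better bound for general H. More is known for special H. Connected interval and circular-arc graphs have lpt = 1 [1, 4], and for trees H, Long, Milans and Wigal [6] bound lpt in terms of the number of leaves.

### What is new

**Theorem 1.** *If H is connected with at least two vertices and G is an H-graph, then*

1. *lpt(G) ≤ 2|E(H)|;*
2. *lpt(G) ≤ 2|V(H)|.*

Part (1) already implies Theorem B. The proof of Theorem B in [5] normalises the representation, takes a tree decomposition of F, finds a bag by the Helly property, and builds a graph intermediate between H and F. It then selects vertices for each pair of a bag element and an oriented edge. Our proof (Section 2) needs none of this preparation and takes two vertices per edge of H. The new observation is that these can miss a longest path only if that path lies inside a single subdivided edge, in which case lpt(G) ≤ 2.

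Section 3 proves Theorem A. The idea of exchanging a tail is from [5], and the gain here is more modest: three separate path modifications become one.

Sections 2 and 3 are the complete proofs of the two main theorems. Section 4 combines their ideas to prove Theorem 1(2), which for H = Kₙ replaces a bound of order n³ by 2n. Section 5 proves the following.

**Theorem 2.**

1. *If t ∈ {5, 6} and G has no induced t-vertex path, then lpt(G) ≤ t − 2.*
2. *If G has no induced bull and no induced chair, then lpt(G) ≤ 4.*

A *bull* is a triangle with pendant vertices attached at two different corners. A *chair* is K₁,₃ with one edge subdivided. In [5], part (1) is deduced using a lemma from [2], and part (2), with the bound 5, using two structure results from [3]. The application to chordal graphs in [5] is already a short deduction from Theorem A, and we do not repeat it.

The only outside fact we use is folklore: **any two longest paths of G share a vertex.** Otherwise a shortest path between them, together with the longer part of each, would form a longer path.

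## 2. H-graphs: proof of Theorem 1(1) and Theorem B

Call the vertices of F *points*. A *link* is a path of F that replaces an edge of H, and a *thread* is a nonempty subpath of a link. For a thread I, let I° be I without its ends.

A path P of G *lies in* a set of points if that set contains the models of all vertices of P. A *joint* of P is a point common to the models of two consecutive vertices of P. A longest path has at least one edge, so the model of each of its vertices contains a joint.

Let a be an end of a thread I. If some model contains a, choose a vertex g(I,a) whose model contains as long as possible a segment of I starting at a. The at most two vertices chosen in this way are the *guards* of I. (Furthest-reaching vertices are also used in [5, 6], and the set of joints is called the core in [6].)

Points of I° have degree two in F, so a connected set can leave I° only by running along I to an end. Hence:

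> (∗) If Φ(v) contains a point z of I and Φ(v) ⊄ I°, then I has an end a with a ∈ Φ(v) and z ∈ Φ(g(I,a)).

**Lemma 3.** *If a longest path P has a joint in a thread I, then P contains a guard of I or lies in I°.*

*Proof.* Suppose that P contains no guard of I. Let uv be an edge of P with a point z ∈ Φ(u) ∩ Φ(v) ∩ I. No guard has z in its model, since it could then be inserted between u and v. By (∗), both Φ(u) and Φ(v) are contained in I°. So the edges of P next to uv also have joints in I, and the argument repeats along all of P. ∎

*Proof of Theorem 1(1).* Every longest path has a joint in some link. So if no longest path lies in a thread, Lemma 3 shows that the guards of the |E(H)| links form a transversal.

Otherwise, let I be a shortest thread in which some longest path P₀ lies. Every longest path shares a vertex with P₀, and so has a joint in I. By the choice of I, no longest path lies in I°. By Lemma 3, the guards of I form a transversal, and lpt(G) ≤ 2. ∎

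## 3. The refinement theorem

*Proof of Theorem A.* The set Z = D ∪ S ⊆ M is connected and dominates M ∪ ∂C. Let R be a longest tail, chosen in C. Suppose that a longest path P avoids Z. Since P meets M, we can define paths A and B as follows.

- If P meets C, it has an edge between M and ∂C. Delete this edge, and let A and B be the two pieces.
- If P misses C, let A be P up to its last vertex in M, and let B = R. The rest of P is a tail, so it has at most |B| vertices.

In both cases A and B are disjoint paths of G − Z with |A| + |B| ≥ |P|. Each of them, if nonempty, has an end with a neighbour in Z. Joining them through Z adds at least one vertex and gives a path longer than P, a contradiction. ∎

**Remark 4.** The same proof allows Z to leave M. Suppose that Z is connected and dominates M ∪ ∂C, and that Z ∩ M is connected and dominates M and the first vertex of R. Then Z is a transversal: join through Z in the first case, and through Z ∩ M in the second.

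## 4. Two guards per vertex of H

*Proof of Theorem 1(2).* By Section 2, we may assume that no longest path lies in a thread. Let M be the set of vertices of G whose models meet V(H). Every nonempty path of G − M lies in I° for some link I, so M is a transversal.

For a ∈ V(H), consider the pairs (I,R) such that I is a link with end a, and R is a path lying in I° that is empty or starts at a neighbour of g(I,a). Choose such a pair (Iₐ,Rₐ) with |Rₐ| maximum. We claim that the guards of the links Iₐ, at most 2|V(H)| vertices in all, form a transversal.

Suppose that a longest path P avoids them. Write P = AB, where A ends at the last vertex v of P in M. Then

> |B| ≤ |Rₐ| for some a ∈ Φ(v) ∩ V(H).

This is clear if B is empty. Otherwise B lies in I° for a link I. Apply (∗) to a point common to the models of v and the first vertex of B. This gives an end a ∈ Φ(v) of I such that B starts at a neighbour of g(I,a). So (I,B) is one of the pairs considered for a.

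By Lemma 3, P has no joint in Iₐ, and hence P is disjoint from Rₐ. The guard g(Iₐ,a) is on neither P nor Rₐ. It is adjacent to v, because both models contain a. Therefore A, g(Iₐ,a), Rₐ is a path longer than P, a contradiction. ∎

## 5. Forbidden induced subgraphs

A vertex is *complete* to a set if it is adjacent to every vertex of that set. We use the following immediate fact.

> (†) If C is connected and w ∈ N(C) is not complete to C, then there is an induced path wcc′ with c, c′ ∈ C.

### Proof of Theorem 2(1)

Call a vertex set *bad* if no vertex is complete to it. Supersets of bad sets are bad. For an induced path X, let β(X) be the union of the bad components of G − N[X]. Choose a nonempty induced path X = x₁…xₖ with k ≤ t − 3 and |β(X)| minimum. We show that β(X) = ∅. The existence of such a path is due to Chudnovsky, King, Pilipczuk, Rzążewski and Spirkl [2]; we give a direct proof in the style of Gyárfás's path argument.

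Suppose that C is a bad component of G − N[X]. Let j be least such that {x₁,…,xⱼ} dominates N(C). Choose w ∈ N(C) whose only neighbour in this set is xⱼ. By (†) there is an induced path x₁…xⱼwcc′ with c, c′ ∈ C. So the induced path X′ = x₁…xⱼw has at most t − 3 vertices.

We have c ∈ β(X) ∖ β(X′). By minimality, some bad component C′ of G − N[X′] is not contained in β(X). Then C′ meets N[X], for otherwise it would lie in a bad component of G − N[X]. Since C′ is connected, avoids N(C), and is not contained in C, it is disjoint from N[C]. So is X.

In the connected graph G[X ∪ C′ ∪ {w}], take a shortest path w…v from w to N[C′]. Here v ≠ w because w ∈ X′, and so v ∈ N(C′). By (†) there is an induced path vdd′ with d, d′ ∈ C′. Now c′cw…vdd′ is an induced path on at least six vertices, a contradiction.

Thus each component of G − N[X] has a vertex complete to it, necessarily in N[X]. This vertex extends any path inside the component, so M = N[X] is a transversal. Apply Theorem A with D = X, and with S consisting of one vertex complete to a path-maximal component (or S = ∅ if M = V(G)). ∎

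### Proof of Theorem 2(2)

Choose an edge X = {x₁,x₂} with M = N[X] as large as possible. If M = V(G), then X is a transversal by Theorem A. Otherwise, let C be any component of G − M. We first show that C is a path of cliques, a special case of the fat paths of [3].

The set W = M ∖ N(C) contains X, so it is connected and dominates N(C). If every w ∈ N(C) were complete to W, then any edge x₁w with w ∈ N(C) would dominate M and a vertex of C, contrary to the choice of X. By (†), some w ∈ N(C) therefore starts an induced path waa′ with a, a′ ∈ W.

Let L₋₂ = {a′}, L₋₁ = {a}, L₀ = {w}, L₁, …, Lₖ be the distance layers from a′ in G[C ∪ {a′,a,w}]. By induction on i ≥ 1, the layer Lᵢ is complete to Lᵢ₋₁ and is a clique:

- A vertex of Lᵢ with a neighbour and a non-neighbour in Lᵢ₋₁ would form a bull with these two vertices and one vertex from each of Lᵢ₋₂ and Lᵢ₋₃.
- Two nonadjacent vertices of Lᵢ would then form a chair with one vertex from each of Lᵢ₋₁, Lᵢ₋₂ and Lᵢ₋₃.

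So C has a Hamiltonian path R starting in L₁, and w extends it. Hence no component of G − M contains a longest path, and M is a transversal.

Now take C path-maximal, so that R is a longest tail. By Remark 4, it suffices to find y ∈ N(C) complete to L₁ and a vertex u such that X ∪ {y,u} is connected and dominates ∂C.

*Case 1: k ≤ 2.* Then C is a clique. Take y = w and any u ∈ L₁.

*Case 2: some y ∈ N(C) has a neighbour u ∈ Lᵢ with 1 < i < k.* Let x ∈ X be adjacent to y, and let p ∈ Lᵢ₋₁ and r ∈ Lᵢ₊₁. The set {x,y,p,u,r} induces a chair if y is adjacent to neither of p and r, and a bull if y is adjacent to exactly one. So y is complete to Lᵢ₋₁ ∪ Lᵢ₊₁. Repeating this in both directions shows that y is complete to C ∖ Lᵢ. Finally, u dominates Lᵢ.

*Case 3: k ≥ 3 and ∂C ⊆ L₁ ∪ Lₖ.* Take y = w. If ∂C = L₁, take u = w as well. Otherwise take u ∈ N(C) with a neighbour q ∈ Lₖ, and let x ∈ X be adjacent to u. Suppose that u has a non-neighbour q′ ∈ Lₖ, and pick d ∈ Lₖ₋₁ and d′ ∈ Lₖ₋₂. If ud′ is an edge, then {x,u,d′,q,q′} induces a chair. If not, then {u,q,q′,d,d′} induces a bull. So u is complete to Lₖ, as required. ∎
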